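# On the Construction of Effective Hamiltonians for Magnetic Bloch Bands by Fourier Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We give a short, elementary proof of the theorem of Dimassi, Guillot and Ralston on effective Hamiltonians for a simple magnetic Bloch band in slowly varying fields. Fourier series in the quasi-momentum take the place of the pseudo-differential calculus. The intertwining relation and the approximate isometry both follow, in operator norm, from one system with an invertible linearization.*

## 1. Introduction

In [7] Dimassi, Guillot and Ralston showed that an adiabatically perturbed magnetic Schrödinger operator is intertwined, to any order, with a scalar effective Hamiltonian by an approximate isometry. Theirs is the most direct proof that we know, since it does not begin by constructing an almost invariant projection, as [1] and [11] do. In §3 we prove their theorem with two of its ingredients removed.

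The first is the pseudo-differential calculus. Up to an explicit factor, all the symbols in this problem are periodic in the quasi-momentum, so the corresponding operators are rapidly convergent sums of weighted translations. Such sums are bounded by the triangle inequality, and their products are given by exact formulas which are smooth at $\epsilon=0$. We need neither asymptotic expansions of products and adjoints nor the Calderón–Vaillancourt theorem.

The second is the normalization. In [7] each order requires a solvability condition, and then a further correction to restore $P^*P=I$. We replace the latter equation by
$$P^*P-I+(F_0^*P-P^*F_0)=0,$$
where $F_0$ is the leading term of $P$. The self-adjoint part of this equation is $P^*P=I$, while its linearization at $F_0$ is just $F\mapsto 2F_0^*F$. As a result, every coefficient is obtained by applying one fixed inverse to the preceding error, and there is no compatibility condition to check.

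## 2. Preliminaries

Let $\Gamma$ be a lattice in $\mathbb R^3$ with fundamental parallelepiped $E$, and let $\Gamma^*=\{\gamma^*:\gamma^*\cdot\Gamma\subset2\pi\mathbb Z\}$. The inner product $\langle\cdot,\cdot\rangle$ of $L^2(E)$ is conjugate-linear in its first argument. Let $V$ be smooth, real and $\Gamma$-periodic, and let the constant magnetic field $\omega$ satisfy $\omega\cdot(\Gamma\times\Gamma)\subset4\pi\mathbb Z$. The magnetic translations
$$T_\gamma f(x)=e^{i(\omega\times x)\cdot\gamma/2}f(x-\gamma),\qquad\gamma\in\Gamma,$$
then satisfy $T_\gamma T_\delta=T_{\gamma+\delta}$ and commute with $-i\partial_x+\omega\times x/2$. For $s\in\mathbb N$, let $\mathcal D^s$ be the space of functions in $H^s_{loc}(\mathbb R^3)$ fixed by every $T_\gamma$, with the norm of $H^s(E)$. Set
$$H_0(k)=\Big(-i\partial_x+\frac{\omega\times x}{2}+k\Big)^2+V(x).$$

Besides the Sobolev embedding, we use two standard facts:

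- With domain $\mathcal D^2$, the operator $H_0(k)$ is self-adjoint in $\mathcal D^0=L^2(E)$ and has compact resolvent.
- If $f\in\mathcal D^2$, $\lambda\in\mathbb C$ and $(H_0(k)-\lambda)f\in\mathcal D^s$, then $f\in\mathcal D^{s+2}$ (elliptic regularity).

The eigenvalues $E_1(k)\le E_2(k)\le\cdots$ are $\Gamma^*$-periodic, because
$$H_0(k+\gamma^*)=e^{-i\gamma^*\cdot x}H_0(k)e^{i\gamma^*\cdot x}.\tag{1}$$
We fix $m$ and make the assumptions of [7].

**Assumption A.** *The eigenvalue $E_m(k)$ is simple for every $k$.*

**Assumption B.** *It has a normalized eigenfunction $\Psi(\cdot,k)$, smooth in $k$ with values in $\mathcal D^2$, such that $\Psi(x,k+\gamma^*)=e^{-i\gamma^*\cdot x}\Psi(x,k)$ for $\gamma^*\in\Gamma^*$.*

**Remark 1.** *In [7] this exponent is printed with the opposite sign. The sign above is the one dictated by (1).*

The function $E_m=\langle\Psi,H_0(k)\Psi\rangle$ is smooth. Iterating the identity $\Psi=(E_m+i)(H_0(k)+i)^{-1}\Psi$ shows that $\Psi$ is smooth in $k$ with values in every $\mathcal D^s$. Hence
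$$M(k)(f,a)=\Big((H_0(k)-E_m(k))f-a\Psi(\cdot,k),\ \ 2\langle\Psi(\cdot,k),f\rangle\Big)\tag{2}$$
defines a smooth family of bounded operators from $\mathcal D^{s+2}\times\mathbb C$ to $\mathcal D^s\times\mathbb C$.

Each $M(k)$ is bijective. Indeed, the first component of $M(k)(f,a)=(g,b)$ forces $a=-\langle\Psi,g\rangle$. By Assumption A it then has exactly one solution $f$ modulo $\Psi$, and $f\in\mathcal D^{s+2}$ by elliptic regularity. The second component fixes the multiple of $\Psi$. Thus $M(k)^{-1}$ is also bounded and smooth in $k$.

## 3. Main Result

Let $A=(A_1,A_2,A_3)$ and $W$ be real and smooth, with bounded derivatives of every order $\ge0$. The perturbed operator $H_\epsilon$ is obtained by adding $A(\epsilon x)$ to the magnetic potential and $W(\epsilon x)$ to $V$. Following [7], we treat $y=\epsilon x$ as an independent variable and work with
$$\tilde H_\epsilon=\Big(-i\partial_x-i\epsilon\partial_y+\frac{\omega\times x}{2}+A(y)\Big)^2+V(x)+W(y).$$
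It satisfies $[\tilde H_\epsilon v](x,\epsilon x)=H_\epsilon[v(x,\epsilon x)]$.

The class $\mathcal B$ of [7] consists of the polynomials in $\epsilon$ whose coefficients $F(x,y,k)$ are smooth, are fixed by the $T_\gamma$ acting in $x$, and satisfy
$$\sup_{y,k}\|\partial_y^\alpha\partial_k^\beta F(\cdot,y,k)\|_{L^2(E)}<\infty\quad\text{for all }\alpha,\beta.$$
For symbols independent of $x$, only the smoothness and the bounds are required. For $0<\epsilon\le1$ and $u\in\mathcal S(\mathbb R^3)$, the standard quantization of a symbol $P$ is
$$\operatorname{Op}(P)u=\int e^{ik\cdot y/\epsilon}P(x,y,k,\epsilon)\,\tilde u(k)\,dk,\qquad \tilde u(k)=(2\pi\epsilon)^{-3}\int e^{-ik\cdot z/\epsilon}u(z)\,dz.\tag{3}$$

**Theorem** (Dimassi–Guillot–Ralston). *Under Assumptions A and B, for each $N\in\mathbb N$ there are symbols $P_N=\sum_{j=0}^N\epsilon^jF_j$ and $H^N_{\rm eff}=\sum_{j=0}^N\epsilon^jh_j$ in $\mathcal B$, the second independent of $x$, and a constant $C_N$ with the following properties. For $0<\epsilon\le1$, $\operatorname{Op}(P_N)$ is bounded from $L^2(\mathbb R^3)$ to $L^2(E\times\mathbb R^3)$,*
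$$\big\|\tilde H_\epsilon\operatorname{Op}(P_N)u-\operatorname{Op}(P_N)\operatorname{Op}(H^N_{\rm eff})u\big\|_{L^2(E\times\mathbb R^3)}\le C_N\epsilon^{N+1}\|u\|_{L^2(\mathbb R^3)}\tag{4}$$
*for all $u\in\mathcal S(\mathbb R^3)$, and*
$$\|\operatorname{Op}(P_N)^*\operatorname{Op}(P_N)-I\|\le C_N\epsilon^{N+1}.\tag{5}$$

The coefficients will not depend on $N$. The leading ones are given by the Peierls substitution:
$$F_0=\Psi(x,k+A(y)),\qquad h_0=E_m(k+A(y))+W(y).$$

**Proof.** *Symbols.* Let $\mathcal A$ be the space of smooth functions $a(y,k,\epsilon)$, $0\le\epsilon\le1$, which are $\Gamma^*$-periodic in $k$ and bounded with all their derivatives. Let $\mathcal V$ be the space of smooth functions $P(x,y,k,\epsilon)$, $0\le\epsilon\le1$, such that

- $T_\gamma P=P$ for all $\gamma\in\Gamma$, and $e^{ik\cdot x}P$ is $\Gamma^*$-periodic in $k$;
- $P$ and each of its derivatives are bounded when $(x,k)$ stays in a bounded set.

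Then $F_0\in\mathcal V$ and $h_0\in\mathcal A$. By the periodicity in $k$, the elements of either space which are polynomials in $\epsilon$ belong to $\mathcal B$. By Taylor's formula, an element which vanishes at $\epsilon=0$ is $\epsilon$ times an element of the same space. We omit the argument $\epsilon$ from now on.

Expanding $e^{ik\cdot x}P$ in a Fourier series gives
$$P=\sum_{\gamma\in\Gamma}p_\gamma(x,y)e^{ik\cdot(\gamma-x)}.$$
For bounded $x$, the $p_\gamma$ and all their derivatives decay uniformly, faster than any power of $|\gamma|$. Comparing coefficients in $T_\delta P=P$ gives $T_\delta p_\gamma=p_{\gamma+\delta}$. By (3) and Fourier inversion,
$$\operatorname{Op}(P)u(x,y)=\sum_\gamma p_\gamma(x,y)\,u(y+\epsilon(\gamma-x)).\tag{6}$$
Since translations preserve the $L^2$ norm,
$$\|\operatorname{Op}(P)\|\le|E|^{1/2}\sum_\gamma\ \sup_{x\in E,\,y,\,\epsilon}|p_\gamma|<\infty.$$
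In the same way, $\operatorname{Op}(a)$ is bounded on $L^2(\mathbb R^3)$ uniformly in $\epsilon$ for $a\in\mathcal A$.

*Products.* A change of variable in (6) gives
$$\operatorname{Op}(P)^*v(y)=\int_E\sum_\gamma(\overline{p_\gamma}\,v)(x,y-\epsilon(\gamma-x))\,dx.$$
Substitute (3) into (6) and into this formula. For $P,Q\in\mathcal V$ and $a\in\mathcal A$, we find that $\operatorname{Op}(P)\operatorname{Op}(a)$ and $\operatorname{Op}(P)^*\operatorname{Op}(Q)$ have the symbols
$$P\#a=\sum_\gamma p_\gamma(x,y)\,e^{ik\cdot(\gamma-x)}\,a(y+\epsilon(\gamma-x),k),\tag{7}$$
$$(P|Q)=\int_E\sum_\gamma e^{-ik\cdot(\gamma-x)}\,(\overline{p_\gamma}\,Q)(x,y-\epsilon(\gamma-x),k)\,dx.\tag{8}$$
Differentiating a term, in any variable including $\epsilon$, costs at most a power of $|\gamma|$. Each term has the required periodicity in $k$, and $T_\delta$ permutes the terms of (7). Hence $P\#a\in\mathcal V$ and $(P|Q)\in\mathcal A$.

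Differentiating under the integral in (3), we see that $\tilde H_\epsilon\operatorname{Op}(P)$ has the symbol $\tilde H_\epsilon(k)P$, where
$$\tilde H_\epsilon(k)=e^{-ik\cdot y/\epsilon}\tilde H_\epsilon e^{ik\cdot y/\epsilon}=e^{-ik\cdot x}\tilde H_\epsilon e^{ik\cdot x}.$$
The last expression maps $\mathcal V$ into itself, since $\tilde H_\epsilon$ commutes with the $T_\gamma$. At $\epsilon=0$ the three products reduce to
$$P\#a=Pa,\qquad(P|Q)=\langle P,Q\rangle,\qquad\tilde H_\epsilon(k)P=\big(H_0(k+A(y))+W(y)\big)P.\tag{9}$$

*The recursion.* Define a map from $\mathcal V\times\mathcal A$ to itself by
$$\Phi(P,h)=\Big(\tilde H_\epsilon(k)P-P\#h,\ \ (P|P)-1+(F_0|P)-(P|F_0)\Big).$$
We will choose the coefficients so that, for every $n\ge0$,
$$\Phi(P_n,H^n_{\rm eff})=\epsilon^{n+1}R_n\quad\text{with }R_n\in\mathcal V\times\mathcal A.\tag{10}$$
This holds for $n=0$, because $\Phi(F_0,h_0)$ vanishes at $\epsilon=0$ by (9). Given (10) for $n-1$, set
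$$(F_n,h_n)=-M(k+A(y))^{-1}R_{n-1}\big|_{\epsilon=0}.\tag{11}$$

This pair lies in $\mathcal V\times\mathcal A$. For bounded $k$, the point $k+A(y)$ stays in a compact set, so the $(y,k)$-derivatives of the pair are bounded in every $\mathcal D^s\times\mathbb C$. The Sobolev embedding then gives smoothness and the pointwise bounds. The periodicity in $k$ holds because, by (1) and Assumption B, $M(k+\gamma^*)=UM(k)U^{-1}$ with $U(f,a)=(e^{-i\gamma^*\cdot x}f,a)$.

Adding $\epsilon^n(F_n,h_n)$ to $(P_{n-1},H^{n-1}_{\rm eff})$ changes $\Phi$ by exactly $\epsilon^n$ times
$$\Big(\tilde H_\epsilon(k)F_n-F_n\#H^n_{\rm eff}-P_{n-1}\#h_n,\ \ (P_{n-1}+F_0\,|\,F_n)+(F_n\,|\,P_n-F_0)\Big).$$
By (9) and (2), the value of this expression at $\epsilon=0$ is $M(k+A(y))(F_n,h_n)$. By (11) it cancels $R_{n-1}|_{\epsilon=0}$, which proves (10) for $n$.

Finally, write $R_N=(g,b)$ and quantize (10). The first component gives (4), since $\operatorname{Op}(g)$ is uniformly bounded. In the second component, $\operatorname{Op}(F_0)^*\operatorname{Op}(P_N)-\operatorname{Op}(P_N)^*\operatorname{Op}(F_0)$ is skew-adjoint. Taking self-adjoint parts therefore leaves
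$$\operatorname{Op}(P_N)^*\operatorname{Op}(P_N)-I=\tfrac12\epsilon^{N+1}\big(\operatorname{Op}(b)+\operatorname{Op}(b)^*\big),$$
and (5) follows. ∎

**Remark 2.** *Let $\Pi_N=\operatorname{Op}(P_N)\operatorname{Op}(P_N)^*$. By (4) and (5), both $\Pi_N^2-\Pi_N$ and $(I-\Pi_N)\tilde H_\epsilon\Pi_N$ are $\mathcal O(\epsilon^{N+1})$ in norm, so $\Pi_N$ describes an almost invariant subspace as in [7]. Formula (6), applied to $g$, shows that (4) also holds with supremum norms on both sides. In that form it can be restricted to $y=\epsilon x$, where it becomes an estimate for $H_\epsilon$ itself.*

## 4. Relations with Previous Work

We first check that (11) gives the known first correction. Let $\tilde H_1(k)$ be the coefficient of $\epsilon$ in $\tilde H_\epsilon(k)$. By (7), the $\epsilon$-derivative of $F_0\#h_0$ at $\epsilon=0$ is $-i\partial_kF_0\cdot\partial_yh_0$. Hence (2) and (11) yield
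$$h_1=\big\langle F_0,\ \tilde H_1(k)F_0+i\,\partial_kF_0\cdot\partial_yh_0\big\rangle.$$
This is [7, (10)], from which the Berry phase and Rammal–Wilkinson terms are extracted in [7, §4]. The later $h_j$ need not agree with those of [7], because the phase of $P_N$ is fixed differently.

The two-scale formulation and the plan of solving the intertwining relation order by order are taken from [7]. Related schemes appear in Buslaev [3] and Brüning–Grushin–Dobrokhotov [2]. To control its errors, the argument in [7] needs the composition, adjoint and $L^2$-continuity theorems for symbols with values in $L^2(E)$. Its normalization step uses a real unknown to cancel the leading symbol of $P^*P-I$, so it also needs that symbol to be real at each order. Here (6)–(8) replace those theorems, and the invertibility of $M$ allows arbitrary complex errors.

Panati–Spohn–Teufel [11] first construct an almost invariant projection in an operator-valued calculus, and then an intertwining map. Benedetto–Fermanian Kammerer–Raymond–Vacelet [1] proceed in the same order for general operator-valued symbols. Cornean–Peluso–Thorn [6] recently gave an elementary construction of almost invariant projections for discrete Hofstadter-type models. It restores idempotency by a Riesz integral at each step, and leaves continuum operators for future work. Their paper, like Freund–Teufel [8] and Cornean–Helffer–Purice [5], allows nontrivial Bloch bundles. Our proof uses both Assumption B and the periodicity in $k$, and does not cover these other settings.

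The devices used above have precedents. The coefficients $p_\gamma$ are magnetic translates of a Wannier function depending on $y$. Field-dependent Wannier functions go back to Wannier [15] and were treated rigorously by Nenciu [10]. Computing with periodic symbols through their Fourier coefficients is also familiar, with position and momentum exchanged; see Parnovski–Sobolev [12]. The operator (2) is a Grushin problem [14], of the kind used for perturbed periodic operators by Gérard–Martinez–Sjöstrand [9]. Requiring $F_0^*P$ to be self-adjoint is the symmetric normalization of degenerate perturbation theory; see des Cloizeaux [4] and Shavitt–Redmon [13]. What we have added is the combination of this requirement with the isometry in the single map $\Phi$, together with the observation that (7) and (8) are all the calculus needed to solve $\Phi=0$ to every order.
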